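\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal O}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Quasi-affine Quotients by Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A50; Secondary 14R20, 14L30, 13P10}

\begin{abstract}
By theorems of Nagata and Winkelmann, the rings of invariants of group
actions on normal varieties are exactly the rings of regular functions
on normal quasi-affine varieties. We give a short proof from Hilbert's
basis theorem and Cramer's rule. It needs no dimension theory, no
normalization and no separating subalgebra, and it presents the ring
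directly as an intersection $B[1/a]\cap B[1/b]$ with $B$ finitely
generated.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be any field. A \emph{variety} is an irreducible, reduced,
separated scheme of finite type over $k$. In geometric form, Hilbert's
fourteenth problem reads as follows.

\medskip
\emph{Let $V$ be a normal variety and $L$ a field between $k$ and
$k(V)$. Is the $k$-algebra $k[V]\cap L$ finitely generated?}
\medskip

The choice $L=k(V)^G$ gives the ring of invariants of a group $G$ of
automorphisms. Nagata showed that the answer is negative, even for
linear actions (see \cite{N2}). Smaller counterexamples are due to
Roberts \cite{Rob} and to Daigle and Freudenburg \cite{DgF}, among
others. Nagata also found what remains true: for affine $V$, the ring
$k[V]\cap L$ is the ring of regular functions on a quasi-affine variety
\cite{N1,N2}. Winkelmann \cite{W} proved this for all normal $V$ and
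added a converse, which gives the following characterization.

\begin{theorem}\label{t1}
For an integrally closed $k$-algebra $R$, the following are equivalent.
\begin{enumerate}
\item $R\simeq k[V]^G$ for a normal variety $V$ and a subgroup
$G\subset\Aut_k(V)$.
\item $R\simeq k[V]$ for a quasi-affine variety $V$.
\item $R\simeq k[V]^{G_a}$ for an action of the algebraic group $G_a$,
defined over $k$, on a normal affine variety $V$.
\end{enumerate}
In characteristic zero one may add:
\begin{enumerate}
\setcounter{enumi}{3}
\item $R\simeq\ker D$ for a locally nilpotent derivation $D$ of a
finitely generated, integrally closed $k$-domain.
\end{enumerate}
\end{theorem}

The word ``normal'' is not printed in (1) and (3) of
\cite[Theorem~1]{W}, but the proof given there assumes it. The Appendix
shows that the statement is false without it, and determines exactly
when it can be dropped.

The substance of Theorem~\ref{t1} lies in the next result, whose
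numbered assertions are those of \cite[Theorem~2]{W}. We write $Q(R)$
for the quotient field of a domain $R$, and $R_a$ for $R[1/a]$.

\begin{theorem}\label{t2}
Let $V$ be a normal variety, $L$ a field with $k\subset L\subset k(V)$,
and $R=k[V]\cap L$. There are a finitely generated $k$-subalgebra
$B\subset R$ and nonzero elements $a,b\in B$ such that
\[
R=B_a\cap B_b .
\]
In particular:
\begin{enumerate}
\item $Q(B)=Q(R)$.
\item If $p$ is a prime of height one in $R$, then $p\cap B$ has height
one.
\item $R=k[\Omega]$ for the open subvariety
$\Omega=\Spec B_a\cup\Spec B_b$ of $\Spec B$.
\end{enumerate}
\end{theorem}

The two statements of \cite{W} on quotients are formal consequences.

\begin{theorem}\label{t3}
Let $V$ be a normal variety and $G\subset\Aut_k(V)$ a subgroup. There is
a dominant rational map $\pi$ from $V$ to a quasi-affine variety $Z$
with $\pi^*k[Z]=k[V]^G$. Every $G$-invariant morphism from $V$ to an
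affine variety $W$ equals $F\circ\pi$ for a morphism $F:Z\to W$.
\end{theorem}

\begin{theorem}\label{t4}
Let $\mathcal V_k$ be the category of normal varieties and dominant
rational maps that pull regular functions back to regular functions.
Let $\mathcal Q_k$ be its full subcategory of quasi-affine objects. For
$V\in\mathcal V_k$ and a subgroup $G\subset\Aut_{\mathcal V_k}(V)$, the
functor $\Mor_{\mathcal V_k}(V,\cdot)^G$ on $\mathcal Q_k$ is
representable.
\end{theorem}

The proofs of Nagata and Winkelmann share a plan with the later one of
Dufresne and Kraft \cite[Section~4]{DuK}. One takes a normal, finitely
generated subalgebra of the Krull ring $R$ and compares the primes of
height one in the two rings. It has to be shown that, for a large enough
subalgebra, no divisor of $\Spec R$ is contracted and only finitely many
divisors are missed. This uses the finiteness of normalization, a
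dimension count, and a theorem on images of dominant morphisms. In
\cite{W} and \cite{DuK} the subalgebra is chosen to separate the same
points of $V$ as $R$ does.

We make no such comparison. We take generators of $B$ from the
coefficients of the relations that the coordinates of $V$ satisfy over
$Q(R)$ and over finitely many of its valuation rings. Every $r\in R$ is
then an unknown in a linear system made of these coefficients, and
Cramer's rule solves for it with a controlled denominator. The only
other tools are Hilbert's basis theorem, prime avoidance, and the basic
facts on zeros and poles on a normal variety. Ingredients taken from
earlier work are credited where they occur.

\section{Preparations}

In this section $V$ is a normal variety and $R=k[V]\cap L$ as in
Theorem~\ref{t2}. Put $K=Q(R)$. Since $K\subset L$, we have
\[
R=k[V]\cap K .
\]
The order of vanishing along a prime divisor of $V$ is a discrete
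valuation of $k(V)$; we call it an \emph{order function}. Only finitely
many order functions are nonzero on a given $f\in k(V)^*$, and $f$ is
regular if and only if all of them are nonnegative on $f$.

\subsection{The coefficients of the relations}

\begin{lemma}\label{l1}\leavevmode
\begin{enumerate}
\item[(i)] $R$ is contained in a finitely generated $k$-subalgebra $C$
of $K$.
\item[(ii)] Let $v$ be an order function that is nontrivial on $K$.
There is a finitely generated $k$-subalgebra $C$ of
$\{f\in K:v(f)\ge0\}$ such that for every $r\in R$ some $\delta\in C$
satisfies $v(\delta)=0$ and $\delta r\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) put $\OO=K$. In case (ii) let $\OO$ be the discrete
valuation ring $\{f\in K:v(f)\ge0\}$. Choose a nonempty affine open set
$U\subset V$, meeting the divisor of $v$ in case (ii), and write
$k[U]=k[x_1,\dots,x_n]=k[x]$. Then $\OO[x]\cap K=\OO$, in case (ii)
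because $v\ge0$ on $\OO[x]$. So if $I$ is the ideal of polynomials in
$\OO[X]=\OO[X_1,\dots,X_n]$ vanishing at $x$, then
\[
E:=\{P\in\OO[X]:P(x)\in K\}=\OO\cdot1\oplus I .
\]

Order the monomials lexicographically. By Hilbert's basis theorem there
are finitely many nonzero $P_j\in I$ whose leading terms, coefficients
included, generate the same ideal as all leading terms of elements of
$I$. In case (i) take them monic. Let $C$ be the $k$-algebra generated
by the coefficients of the $P_j$.

Let $\mu$ be the leading monomial of some nonzero element of $I$. Among
the products of a monomial and a $P_j$ that have leading monomial $\mu$,
choose one, $T_\mu$, whose leading coefficient divides those of the
others. This is possible because $\OO$ is a valuation ring. The leading
term of any nonzero element of $I$ can now be cancelled by an
$\OO$-multiple of some $T_\mu$. As the monomials are well ordered, the
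$T_\mu$ span $I$ over $\OO$, and their leading monomials are distinct.
Thus \emph{$1$ and the $T_\mu$ form an $\OO$-basis of $E$ that lies in
$C[X]$.}

Let $r\in R$, and write $r=P(x)$ with $P\in k[X]$. Then $P-r\in I$, so
\[
P=r\cdot1+c_1T_{\mu_1}+\dots+c_lT_{\mu_l},
\qquad c_j\in\OO,\quad 1<\mu_1<\dots<\mu_l .
\]
Comparing the coefficients of each monomial gives a linear system for
$r,c_1,\dots,c_l$. Its matrix $M$ and its constant terms have entries in
$C$. By Cramer's rule,
\[
\delta r\in C\quad\text{for every minor $\delta$ of $M$ of size $l+1$.}
\]

In case (i) the rows belonging to $1,\mu_1,\dots,\mu_l$ form a
triangular matrix with ones on the diagonal. Hence $r\in C$.

In case (ii) let $\varpi$ be a prime element of $\OO$. Suppose that
$e_0+\sum_j e_jT_{\mu_j}=\varpi H$ with $e_0,\dots,e_l\in\OO$ and
$H\in\OO[X]$. Then $H(x)=e_0/\varpi\in K$, so $H\in E$. Expanding $H$ in
our basis shows that $\varpi$ divides $e_0,\dots,e_l$. The columns of
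$M$ are therefore linearly independent modulo $\varpi$, and some minor
$\delta$ of size $l+1$ has $v(\delta)=0$.
\end{proof}

Part (i) is known \cite[Proposition~2.1]{Gi}. Its proof by the
coefficients of a Gr\"obner basis is familiar in computational invariant
theory; see Kemper \cite[Section~1]{K}, who builds on work of
M\"uller-Quade and Beth, Hubert and Kogan, and Kamke. Part (ii) is an
elementary relative of the descent of finite generation along faithfully
flat maps, for which see \cite{Ha}. The step we have not met elsewhere
is to take the Gr\"obner basis over $\OO$ and to trade the triangular
minor for a minor that is a unit. It replaces both the dimension count
and the normalization.

\subsection{Denominators}

The next lemma moves the generators of $C$ into $R$. It is the classical
fact that an irredundant valuation of a Krull ring comes from a
localization (cf.\ \cite[\S1]{B}), with a direct proof.

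\begin{lemma}\label{l2}
Let $0\ne a\in R$. There are order functions $v_1,\dots,v_m$, $m\ge0$,
with $v_i(a)>0$, such that
\begin{equation}\label{e1}
R=\{f\in R_a: v_i(f)\ge0\text{ for } i=1,\dots,m\}
\end{equation}
and such that, for each $i$, every $u\in K$ with $v_i(u)\ge0$ has the
form $c/d$ with $c,d\in R$ and $v_i(d)=0$.
\end{lemma}

\begin{proof}
An element of $R_a$ has poles only where $a$ vanishes. So \eqref{e1}
holds for the finite set of all order functions that are positive on
$a$. Let $\{v_1,\dots,v_m\}$ be a minimal subset for which it holds.

Fix $i$ and put $e=v_i(a)$. By minimality some $f\in R_a$ has $v_i(f)<0$
and $v_j(f)\ge0$ for $j\ne i$. Then $s=f^ea^{-v_i(f)}\in R_a$ has
$v_i(s)=0$ and $v_j(s)>0$ for $j\ne i$. Write $u=g/h$ with $g,h\in R$,
and put
\[
d=s^Nh^ea^{-v_i(h)} .
\]
Both $d$ and $du$ lie in $R_a$, with $v_i(d)=0$ and $v_i(du)\ge0$. For
large $N$ the other $v_j$ are nonnegative on both. Hence $d,du\in R$ by
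\eqref{e1}.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{t2}}

\begin{proof}
Bring the generators in Lemma~\ref{l1}(i) to a common denominator. This
gives $a,r_1,\dots,r_l\in R$ with $a\neq0$ and
$R\subset k[r_1/a,\dots,r_l/a]$. For this $a$ take $v_1,\dots,v_m$ as in
Lemma~\ref{l2}, and for each $v_i$ take $C_i$ as in Lemma~\ref{l1}(ii).
By Lemma~\ref{l2}, each of the finitely many generators of $C_i$ is a
fraction $c/d$ with $c,d\in R$ and $v_i(d)=0$.

Let $B\subset R$ be the $k$-algebra generated by $a$, the $r_j$, and all
these numerators and denominators. Let $q_i$ be the prime ideal
$\{f\in B:v_i(f)>0\}$. The local ring $B_{q_i}$ contains $C_i$, and its
elements $\delta$ with $v_i(\delta)=0$ are units. Therefore
\[
R\subset B_a\qquad\text{and}\qquad R\subset B_{q_i}\quad(i=1,\dots,m).
\]

The ideal $J=B\cap aR$ of $B$ is finitely generated, and
$J\subset aB_{q_i}$. So the ideal $\{b\in B:bJ\subset aB\}$ lies in no
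$q_i$. By prime avoidance there is a nonzero $b\in B$ with
\begin{equation}\label{e2}
bJ\subset aB\qquad\text{and}\qquad v_1(b)=\dots=v_m(b)=0 .
\end{equation}
(If $m=0$, take $b=a$.)

Let $r\in R$, and choose $N\ge1$ with $a^Nr\in B$. Then $a^Nr\in J$, so
$a^{N-1}(br)\in B$. Repeating this with $br$ in place of $r$, we reach
$b^Nr\in B$ after $N$ steps. Thus $R\subset B_a\cap B_b$. Conversely, an
element of $B_a\cap B_b$ lies in $R_a$, and every $v_i$ is nonnegative
on it because $v_i(b)=0$. By \eqref{e1} it lies in $R$. This proves
$R=B_a\cap B_b$, and with it assertions (1) and (3).

For assertion (2), note that $R_a=B_a$ and $R_b=B_b$. If a prime $p$ of
height one contained both $a$ and $b$, then $R_p[1/a]=R_p[1/b]=K$.
Localizing $R=R_a\cap R_b$ at $p$ would give $R_p=K$, which is absurd.
So $p$ misses $a$ or $b$. Hence $R_p=B_{p\cap B}$, and $p\cap B$ has
height one.
\end{proof}

\begin{remark}
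The ideal $J$ is the one used in van den Essen's algorithm \cite{E},
which adjoins $J/a$ to $B$ and repeats, possibly forever. Here we invert
$b$ instead. Note also that we never divided by an element of $k$. The
same proof gives Theorem~\ref{t2} for a normal integral scheme of finite
type over any Noetherian ring $k$, with $L$ containing the image of $k$.
\end{remark}

\subsection{Proof of Theorem~\ref{t3}}

\begin{proof}
Take $L=k(V)^G$ in Theorem~\ref{t2} and put $Z=\Omega$. The inclusion
$k(Z)=Q(R)\subset k(V)$ defines $\pi$, and $\pi^*k[Z]=R=k[V]^G$. If
$f:V\to W$ is invariant and $W$ is affine, then $f^*$ maps $k[W]$ into
$R=k[Z]$. This homomorphism defines $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

\begin{proof}
Each of the four conditions gives a normal variety $V$ with
$R=k[V]\cap Q(R)$. In (1), (3) and (4) the reason is that a regular
function which is a quotient of two invariants, or of two elements of
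$\ker D$, is again such an element. In (2) only normality needs proof.
Here $V$ is covered by principal open subsets of an ambient affine
variety, and their coordinate rings are localizations of the integrally
closed ring $R$.

So under any of the conditions, Theorem~\ref{t2} gives $R=B_a\cap B_b$,
where $B_a=R_a$ and $B_b=R_b$ are integrally closed. The normal
quasi-affine variety $\Omega$ yields (2), and also (1) with $G$ trivial.

For (3) and (4) we use Winkelmann's construction \cite{W}, the pull-back
of the $G_a$-bundle $SL_2\to\mathbb A^2\setminus\{0\}$ along $(a,b)$.
Put
\[
A=B[y,z]/(ay-bz-1),\qquad t\cdot(y,z)=(y+tb,\;z+ta).
\]
The elements $a,b$ generate the unit ideal of $A$. Moreover
$A_a=B_a[z]$, $A_b=B_b[y]$ and $A_{ab}\ne0$. Hence $\Spec A$ is a normal
affine variety and $A=A_a\cap A_b$. The action translates $z/a$ and
$y/b$ by $t$, so the invariants of $A_a$ and $A_b$ are $B_a$ and $B_b$.
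Thus $A^{G_a}=B_a\cap B_b=R$. In characteristic zero the locally
nilpotent derivation $b\,\partial_y+a\,\partial_z$ has kernel $B_a$ on
$A_a$ and $B_b$ on $A_b$, hence kernel $R$ on $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{t4}}

\begin{proof}
The group $G$ acts on $k(V)$ and preserves $k[V]$. Theorem~\ref{t2} with
$L=k(V)^G$ gives $\Omega\in\mathcal Q_k$ with $k[\Omega]=k[V]^G$. For
$W\in\mathcal Q_k$ we have $k(W)=Q(k[W])$. So the
$\mathcal V_k$-morphisms $X\to W$ correspond to the injective
$k$-algebra homomorphisms $k[W]\to k[X]$. Both
$\Mor_{\mathcal V_k}(V,W)^G$ and $\Mor_{\mathcal Q_k}(\Omega,W)$ are
thereby identified, naturally in $W$, with the set of injective
homomorphisms $k[W]\to k[V]^G$.
\end{proof}

\section{An example}

We exhibit $B$, $a$, $J$ and $b$ for the example treated in
\cite[Section~4]{W}. Let $k$ have characteristic zero, and let $R$ be
the kernel of
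\[
D=x^3\partial_s+s\,\partial_t+t\,\partial_u+x^2\partial_w
\]
on $k[x,s,t,u,w]$. It is not finitely generated \cite{DgF}. Following
\cite{W}, let $B$ be generated by $a=x$ and the invariant polynomials
\begin{gather*}
\phi_2=2x^3t-s^2,\qquad \phi_3=3x^6u-3x^3st+s^3,\qquad \phi_4=xw-s,\\
\phi_5=(\phi_2\phi_4-\phi_3)/x,\qquad \phi_6=(\phi_2^3+\phi_3^2)/x^6 .
\end{gather*}
On $\{x\ne0\}$ the functions $x,s,\phi_2,\phi_3,\phi_4$ are coordinates
in which $D=x^3\partial_s$. Hence $R_x=B_x$.

The ideal $J$ consists of the elements of $B$ that vanish on $\{x=0\}$.
It contains $x$ and $\phi_2+\phi_4^2$. Modulo these two elements, $B$ is
generated by $\phi_4,\phi_5,\phi_6$. Their restrictions to $\{x=0\}$ are
$-s$, $-s^2w$ and $6s^3u-3s^2t^2$, which are algebraically independent.
So $J=(x,\phi_2+\phi_4^2)$. The identity
\[
\phi_2^2\,(\phi_2+\phi_4^2)
=x\,(2\phi_2\phi_4\phi_5-x\phi_5^2+x^5\phi_6)
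\]
shows that $b=\phi_2^2$ satisfies \eqref{e2}. Therefore
$R=B_x\cap B_{\phi_2}$.

\section{Appendix}

Since $R$ is integrally closed in Theorem~\ref{t1}, one might expect the
normality of $V$ in (1) and (3) to be superfluous. It is not. Recall
that a domain $R$ is \emph{completely integrally closed} if it contains
every $f\in Q(R)$ for which some nonzero $c\in R$ satisfies $cf^n\in R$
for all $n\ge0$. An integrally closed ring satisfying (2) has this
property. Indeed, the variety in (2) is then normal, and
$v(c)+nv(f)\ge0$ for all $n$ forces $v(f)\ge0$ for every order function
$v$.

\begin{example}
Let $A\subset k[x,y,z]$ consist of the polynomials $f$ for which
$f(0,y,z)$ is symmetric in $y$ and $z$. Since $1$ and $y$ generate
$k[x,y,z]$ as a module over $k[x,y+z,yz]$, we have $A=k[x,y+z,yz,xy]$.
The $G_a$-action $z\mapsto z+tx$ preserves $A$, and so does the abstract
group of all substitutions $z\mapsto z+xp(x)$ with $p\in k[x]$. For
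both, the ring of invariants is
\[
R=A\cap k[x,y]=k+xk[x,y].
\]
This familiar ring (cf.\ \cite[Section~3]{DuK}) is integrally closed: an
element of $k(x,y)$ integral over it lies in $k[x,y]$, and its
restriction to $\{x=0\}$ is algebraic over $k$, hence constant. But
$xy^n\in R$ for all $n$, while $y\notin R$. So $R$ does not satisfy (2).
\end{example}

There is no other obstruction. The proof uses the finiteness of
normalization, which was not needed above.

\begin{proposition}
If $R$ is completely integrally closed, then Theorem~\ref{t1} holds with
the word ``normal'' deleted from (1) and (3).
\end{proposition}

\begin{proof}
Let $V$ be any variety with $R=k[V]\cap K$, where $K=Q(R)$. Let
$\tilde V$ be its normalization and $R'=k[\tilde V]\cap K$. By the proof
of Theorem~\ref{t1}, it suffices to show that $R'=R$.

Lemma~\ref{l1}(i), applied to $R'$, gives $R'\subset R_a$ for some
nonzero $a\in R$. Cover $V$ by finitely many affine open sets $\Spec A$.
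The normalization $\tilde A$ is a finite $A$-module, and hence so is
$\tilde A\cap A_a$. Choose $N$ with $a^N(\tilde A\cap A_a)\subset A$ for
every $A$ in the cover. Then $a^NR'\subset k[V]\cap K=R$. For $f\in R'$
this gives $a^Nf^n\in R$ for all $n$, so $f\in R$.
\end{proof}

\end{document}
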